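# Statistics of photodissociation spectra: nonuniversal interference corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study correlations of the cross section for indirect photodissociation when the resonances overlap and the molecule may decay before it becomes ergodic. The molecule is described by an open quantum map with random mixing inside phase space cells. We prove that every correlation function has an expansion to all orders in $1/M$, where $M$ is the number of overlapping resonances, with an error bound independent of the lifetime. At order $M^{-2}$, Agam's semiclassical formula for the two-point function is complete if time reversal symmetry is broken. Otherwise it acquires a weak localization term, which we find in closed form for arbitrary classical dynamics between the cells. This term can exceed the periodic orbit term by any factor. It can also contain Ruelle resonances that are absent from the classical autocorrelation functions of the initial state.

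---

A molecule such as NO$_2$, excited above its dissociation threshold, may remain for a long time in quasi-bound states. Its cross section is then an irregular function of the photon energy [1]. Fyodorov and Alhassid [2] obtained the universal two-point function of these fluctuations from random matrix theory. For overlapping resonances, Agam [3] went beyond the universal limit. He wrote this function as the sum of a term $K_1$ due to open classical trajectories and a smaller term $K_2$ due to periodic orbits. A related derivation appears in Ref. [4], and rules for $n$-point functions in Ref. [5]. These works use the diagonal approximation, and Ref. [5] notes the lack of a systematic way to include interference. Waltner, Gutiérrez and co-workers [6,7] later computed interference corrections semiclassically, for ergodic motion with a single escape rate. With time reversal symmetry, and a lifetime longer than the Ehrenfest time, their first correction is as large as $K_2$. In that regime the nonuniversal theory is therefore complete only at leading order. Here we treat nonuniversal dynamics and interference together, to all orders and with a proven remainder, for a class of open quantum maps.

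Let the excited molecule have $N$ states, grouped into cells. Cell $a$ has $N_a$ basis states and projector $P_a$, and we write $\mathrm{Tr}_aX=\mathrm{Tr}\,P_aX$. One time step is given by

$$F=\Omega V\Omega' . \tag{1}$$

The fixed matrix $V$, with $\|V\|\le1$, describes transitions between cells and dissociation. It equals the identity outside a set of basis states that we call channels, with projector $\Pi$. Thus $V=\Pi V\Pi+1-\Pi$. The matrix $\Omega$ describes fast mixing inside the cells. It is block diagonal, with independent Haar unitary blocks.

Without time reversal symmetry ($\beta=2$), $\Omega'$ is an independent copy of $\Omega$. With it ($\beta=1$), there is a permutation matrix $J=J^{-1}$ which commutes with $\Pi$ and maps each cell $a$ onto a cell $\bar a$, possibly $a$ itself. We then put $X^R=JX^TJ$ and require $V^R=V$ and $\Omega'=\Omega^R$.

Let $\psi$ be the normalized state prepared by the photon. It is arbitrary, except that $\psi=J\psi^*$ for $\beta=1$. The cross section at quasienergy $\epsilon$, in units of its energy average, is

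$$\sigma(\epsilon)=2\,\mathrm{Re}\,\langle\psi|(1-zF)^{-1}|\psi\rangle-1,\qquad z=e^{i\epsilon}. \tag{2}$$

We shall compute

$$K^{(n)}(\epsilon_1,\dots,\epsilon_n)=\Big\langle\prod_{k=1}^n[\sigma(\epsilon_k)-1]\Big\rangle,\qquad K(\omega)=K^{(2)}\big(\epsilon+\tfrac\omega2,\epsilon-\tfrac\omega2\big). \tag{3}$$

The brackets denote the average over the mixing matrices. It includes the energy average, because their overall phase is uniformly distributed. Rare, extremely narrow resonances can make high moments of $\sigma$ diverge, so in (3) we replace $\sigma$ by $\min(\sigma,2)$. We shall prove that the probability of $\sigma>2$ is negligible to all orders. We shall also show that a small natural linewidth can be used instead of this clipping.

The classical dynamics is the Markov chain $\mathcal P$ with initial density $\rho=\sum_a\rho_aP_a$, where

$$g_{ba}=\mathrm{Tr}\,P_bVP_aV^\dagger,\qquad \mathcal P_{ba}=\frac{g_{ba}}{N_a},\qquad \rho_a=\frac{\langle\psi|P_a|\psi\rangle}{N_a}. \tag{4}$$

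The eigenvalues of $\mathcal P$ are the Ruelle resonances of the system, and they may be complex. We need three classical correlation functions:

$$\begin{aligned}
C(t)&=\sum_{ab}\rho_b(\mathcal P^t)_{ba}\rho_aN_a,\\
C_t(t')&=\sum_{ab}\rho_a(\mathcal P^{t-t'})_{ab}\,\rho_b(\mathcal P^{t'})_{ba},\\
C(t',t)&=\sum_{abc}\rho_c(\mathcal P^{t'})_{cb}\,\rho_b(\mathcal P^t)_{ba}\rho_aN_a .
\end{aligned} \tag{5}$$

The first two are those of Ref. [3], the second being restricted to orbits of period $t$. In the frequency domain we use

$$\mathcal D_{ba}(s)=\frac1{N_b}\sum_{t\ge0}s^t(\mathcal P^t)_{ba},\qquad \mathcal H_{ba}(s)=\sum_{t\ge1}s^t(\mathcal P^t)_{ba}. \tag{6}$$

The matrix $\mathcal D$ is the inverse of $N_a\delta_{ba}-sg_{ba}$.

Let $\tau=\max_a\sum_{t\ge0}\sum_b(\mathcal P^t)_{ba}$ be the longest mean classical lifetime. Then $M=N/\tau$ is the ratio of the Heisenberg time to the lifetime, and measures the number of overlapping resonances. We assume that, for some fixed $\kappa$,

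$$N_a\ge N/\kappa,\qquad \mathrm{rank}\,\Pi\le\kappa M . \tag{7}$$

If $\tau\le\kappa$ one can take $\Pi=1$, so that $V$ is otherwise unrestricted. For an almost closed molecule, (7) says that the rates of transfer between cells are at most of the order of the dissociation rate. This is the case in which nonuniversal effects are large. We consider $M\to\infty$. The constants implied by $O(\cdot)$ and $\lesssim$ depend only on $\kappa$ and on the order of the moment or expansion. In particular, $\tau$ may be arbitrarily large compared with $M$.

Our main result is the following. With $s=e^{i\omega}$, and uniformly in $\omega$,

$$K(\omega)=K_1(\omega)+K_2(\omega)+K_3(\omega)+O(M^{-3}), \tag{8}$$

where

$$K_1=\frac4\beta\,\mathrm{Re}\sum_{t\ge1}s^tC(t), \tag{9}$$

$$K_2=\frac4\beta\,\mathrm{Re}\sum_{t\ge2}s^t\sum_{t'=1}^{t-1}C_t(t'), \tag{10}$$

$$K_3=4\,\delta_{\beta1}\,\mathrm{Re}\Big[\sum_{ab}\mathcal D_{\bar ab}\,\mathrm{Tr}\,P_aQP_bQ-\sum_a\rho_a^2\,\mathcal H_{\bar aa}\Big]. \tag{11}$$

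Here $Q$ is built from the Fourier transform $Y$ of the evolving classical density:

$$Y=\sum_aY_aP_a,\qquad Y_a=\sum_b\mathcal D_{ab}N_b\rho_b,\qquad Q=sVYV^\dagger-Y+\rho . \tag{12}$$

The terms $K_1=O(M^{-1})$ and $K_2=O(M^{-2})$ are the discrete time form of Agam's result. The term $K_3$ is also $O(M^{-2})$. Its last sum is $O(M^{-2}/\tau)$ and drops out for an almost closed molecule.

To the same accuracy we obtain all the higher correlations. The three-point function is

$$K^{(3)}=\frac8{\beta^2}\,\mathrm{Re}\sum_{(j,k,l)}\ \sum_{t,t'\ge1}e^{i(\epsilon_j-\epsilon_l)t'+i(\epsilon_k-\epsilon_l)t}\,C(t',t)+O(M^{-3}), \tag{13}$$

where $(j,k,l)$ runs over the permutations of $(1,2,3)$. Up to $O(M^{-3})$, the function $K^{(4)}$ is the sum of the three pairings $KK$, and $K^{(n)}$ vanishes for $n\ge5$. Finally, for every $n$ and $q$, the recursion given below expresses $K^{(n)}$ with error $O(M^{-q})$ through finitely many elements of $\mathcal D$ and traces of products of $V$, $V^\dagger$ and $P_a$.

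The proof uses Schwinger–Dyson identities for the Haar measure, as in Refs. [8,9]. We combine them with a splitting of each observable into a traceless part and a part removed by a Ward identity, a device familiar from local laws for Wigner matrices [10]. The difficulty is to obtain $1/M$ as the small parameter, with no extra powers of $\tau$. We first reduce (3) to products of traces and derive a recursion for them. We then bound its remainder, and finally evaluate its first terms.

The matrix $F$ is conjugate to $UV$, where $U=\Omega'\Omega$, by a unitary that commutes with all $P_a$. Define

$$T=(U^\dagger-zV)^{-1},\quad \Gamma=zTV,\quad G=TU^\dagger=1+\Gamma,\quad \tilde G=U^\dagger T=1+zVT . \tag{14}$$

Then $G=(1-zUV)^{-1}$, so that $G+G^\dagger\ge1$. For $\beta=1$ we have $T^R=T$ and $G^R=\tilde G$.

To keep track of sizes, put $\lambda=\Pi+(1-\Pi)/\tau$. Call a nonrandom matrix $A$ *admissible* if it commutes with $\Pi$, is a combination of the $P_a$ on the range of $1-\Pi$, and satisfies $\|\lambda^{-1}A\|\lesssim1$. Admissibility is preserved by products, adjoints, the operation $R$, and multiplication by $V$, $V^\dagger$ or $P_a$. By (7), an admissible matrix has $|\mathrm{Tr}A|\lesssim M$. Also by (7), $M\rho$ and $M/N_a$ times the identity are admissible.

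A *loop* of length $n$ is a quantity

$$\ell=M^{-1}\mathrm{Tr}\,X,\qquad X=T_1A_1\cdots T_nA_n . \tag{15}$$

Here the $A_k$ are admissible, and each $T_k$ is $T(z)$ or $T(z)^\dagger$, with $z$ taken from a fixed finite set. A loop of length zero is a bounded constant. A *monomial* is $M^{-j}$ times a product of loops. If $r$ of these loops have length one, its *weight* is $w=j+r$.

The substitution $\Omega\to O^\dagger\Omega$, $\Omega'\to\Omega'O$ preserves the measure and leaves $U$ unchanged. Here $O$ is any block diagonal unitary, with $O^R=O^\dagger$ if $\beta=1$. At fixed $U$ we may therefore average $\psi$ over a product of spheres. There is one sphere $\alpha$ for each cell, or for each set $\{a,\bar a\}$ if $\beta=1$. It lies in a real space of dimension $d_\alpha=2N_a$, except that $d_\alpha=N_a$ when $\beta=1$ and $\bar a=a$.

These averages follow from Wick's theorem. Write each $\sigma-1$ as the sum of $\langle\psi|(1-zF)^{-1}-1|\psi\rangle$ and its conjugate, and arrange the factors in cycles in all possible ways. A cycle of $k$ factors gives

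$$(2/\beta)^{k-1}\,\mathrm{Tr}\,\rho\Gamma_1\cdots\rho\Gamma_k , \tag{16}$$

with $\Gamma^\dagger$ for the conjugated factors. This is $M^{1-k}$ times a loop of length $k$. The passage from Gaussian vectors to spheres multiplies a term in which $k_\alpha$ of the $\rho$'s belong to $\alpha$ by

$$\prod_\alpha\frac{d_\alpha^{\,k_\alpha}}{d_\alpha(d_\alpha+2)\cdots(d_\alpha+2k_\alpha-2)}=1+O(N^{-1}). \tag{17}$$

Hence a product of $n$ factors $\sigma-1$ becomes a sum of monomials of weight at least $n/2$.

We now derive the recursion. Put $\chi=\delta_{\beta1}$. For $i,j$ in the same cell $a$, let $E=|i\rangle\langle j|$ and define a derivative by $\partial_{ij}U=EU+\chi UE^R$. Invariance of the Haar measure gives $\langle\partial_{ij}f\rangle=0$ for smooth $f$. From (14),

$$\partial_{ij}T_k=L_kEL_k'+\chi\,L_k'^RE^RL_k^R , \tag{18}$$

where $(L_k,L_k')=(G,T)$ if $T_k=T$, and $(L_k,L_k')=(-T^\dagger,G^\dagger)$ if $T_k=T^\dagger$. Writing $X=X_{<k}T_kX_{>k}$, we find

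$$\sum_{ij\in a}\partial_{ij}X_{ij}=\sum_k\Big[\mathrm{Tr}_a(X_{<k}L_k)\,\mathrm{Tr}_a(L_k'X_{>k})+\chi\,\mathrm{Tr}\big(P_aX_{<k}L_k'^RP_{\bar a}X_{>k}^RL_k\big)\Big], \tag{19}$$

$$\partial_{ij}\mathrm{Tr}X=\sum_k\Big[L_k'\big\{X_{>k}X_{<k}+\chi(X_{>k}X_{<k})^R\big\}L_k\Big]_{ji}. \tag{20}$$

For a test function $\Phi$, the Schwinger–Dyson identity is

$$\frac1{N_aM}\sum_{ij\in a}\big\langle\Phi\,\partial_{ij}X_{ij}+X_{ij}\,\partial_{ij}\Phi\big\rangle=0 . \tag{21}$$

Suppose that $T_1=T$. The first product in (19), at $k=1$, then contributes $(1+m_a)M^{-1}\mathrm{Tr}_aX$ to the coefficient of $\Phi$. Here $m_a=N_a^{-1}\mathrm{Tr}_a\Gamma$ is a loop of length one. Summed over $a$, Eq. (21) thus expresses $\langle\ell\Phi\rangle$ through other averages.

If $T_n=T(z')^\dagger$, the term $k=n$ reproduces a loop of length $n$, with coefficient proportional to $\mathrm{Tr}_aA_n$. The classical dynamics enters in removing this term. With $s=zz'^*$, define

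$$W[A]=\sum_{be}(\mathrm{Tr}_bA)\,\mathcal D_{be}\,P_e,\qquad Y[A]=\sum_{eb}P_e\,\mathcal D_{eb}\,\mathrm{Tr}_bA . \tag{22}$$

Let $W=W[A_n]=\sum_eW_eP_e$, and write $A_n=(W-sV^\dagger WV)+D$. By the definition of $\mathcal D$, we have $\mathrm{Tr}_aD=0$ for all $a$.

Both parts of $A_n$ are admissible. Indeed, $|\mathcal D_{be}|\le\kappa/M$ gives $|W_e|\lesssim1$. Moreover,

$$(1-s)N_aW_a=\mathrm{Tr}_aA_n-s\sum_bW_b(N_a\delta_{ba}-g_{ba})=O(M),$$

because $|N_a\delta_{ba}-g_{ba}|\le\mathrm{rank}\,\Pi$. So on the range of $1-\Pi$, the matrix $W-sV^\dagger WV=(1-s)W$ is $O(1/\tau)$.

Since $W$ commutes with $U$, we have $T(z')^\dagger WT(z)=\tilde G(z')^\dagger W\tilde G(z)$. Expanding the right side gives the Ward identity

$$T(z')^\dagger(W-sV^\dagger WV)T(z)=W+z'^*T(z')^\dagger V^\dagger W+zWVT(z), \tag{23}$$

which shortens the loop.

One step of the recursion acts on one loop of a monomial, with the other loops forming $\Phi$. We choose a loop of length $n\ge2$ whenever there is one. If it contains both $T$ and $T^\dagger$, we rotate it so that $T_1=T$ and $T_n=T^\dagger$. We then apply (23) to the first part of $A_n$ and (21) to the part $D$. If it contains only $T$'s we apply (21) directly, and if it contains only $T^\dagger$'s we apply the conjugate identity. In each resulting term one of four things has happened:

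(i) The loop is replaced by a shorter loop, or by two shorter loops of total length at most $n+1$. These terms come from (23) and from the products in (19) with $1<k<n$.

(ii) It is replaced by a loop of length at most $n$, times an additional loop of length one. These terms come from $m_a$ and, for $n\ge2$, from the product with $k=n$. In the mixed case this uses $\mathrm{Tr}_a(G^\dagger D)=\mathrm{Tr}_a(\Gamma^\dagger D)$.

(iii) It is replaced by $M^{-1}$ times a loop of length at most $n+1$. These terms come from the single traces in (19).

(iv) It merges with another loop, of length $n'$, into $M^{-2}$ times a loop of length at most $n+n'+1$. These terms come from $\partial_{ij}\Phi$, by (20).

To check the powers of $M$, note that in each term of (21) at most one gap between consecutive resolvents contains no admissible matrix. The factor $M/N_a$ makes that gap admissible.

The recursion is finite at each order. Let $d$ be the sum of $2n-3$ over the loops of length $n\ge2$ in a monomial. By (i)–(iv), every step either raises $w$, or keeps $w$ and raises $j$, or keeps both and lowers $d$. The increase of $d$ is at most three times that of $j$, so $d\le d_0+3j$, where $d_0$ is the initial value. After a bounded number of steps, every term is therefore either a constant or a monomial of weight as large as we please.

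We turn to the remainder. Put $\mathcal T=\lambda^{1/2}T\lambda^{1/2}$ and $\Lambda=M^{1/10}$. Our first claim is that there is a random variable $Z$, all of whose moments are $O(1)$, such that loops of length $n\ge1$ obey

$$|\ell|\lesssim\Lambda^nZ\qquad\text{whenever all }\|\mathcal T(z)\|\le\Lambda . \tag{24}$$

To define $Z$ we use isolated, uniformly damped cells. Let $T_0=(U^\dagger-ze^{-1/\tau})^{-1}$, so that $\|T_0\|\le2\tau$. With $\|\cdot\|_p$ denoting Schatten norms, put

$$Z=1+\sum_z\Big[\frac{\|T_0\|_2^2}{M\tau^2}+\frac1N\sum_a|\mathrm{Tr}_aT_0|\Big].$$

Each block of $U$ has the eigenphases of a circular unitary or circular orthogonal ensemble. In the unitary case, the number of eigenphases in an arc is distributed as a sum of independent Bernoulli variables [11]. The orthogonal case reduces to this one, because alternate points of the union of two independent orthogonal spectra have the unitary law [12]. Hence the number in an arc of length $1/\tau$ has $p$-th moment $O(M^p)$. An eigenphase in the $k$-th arc from $z^*$ contributes $O(\tau^2/(1+k^2))$ to $\|T_0\|_2^2$. Summing over $k$ bounds the moments of the first term in the bracket.

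For the second term, the function $\mathrm{Tr}_a(1+2ze^{-1/\tau}T_0)$ is analytic for $|z|\le1$ and real at $z=0$. On the unit circle its real part lies between $0$ and $2\|T_0\|_2^2/\tau$. By M. Riesz's theorem on conjugate functions, the $L^p$ norm of its imaginary part on the circle is bounded by a constant times that of its real part, for $1<p<\infty$. Since the law of $U$ is rotation invariant, the same bound holds for the moments at fixed $z$.

Now use $T=T_0+zT_0(V-e^{-1/\tau})T$. On the range of $\Pi'=1-\Pi$, the matrix $V-e^{-1/\tau}$ is a number $c/\tau$ with $|c|\le1$. Therefore

$$\mathcal T=\tau^{-1}\Pi'T_0\Pi'+zc\,\tau^{-1}\Pi'T_0\Pi'\mathcal T\Pi'+\mathcal T',$$

where $\mathcal T'$ has rank at most $3\kappa M$. When $\|\mathcal T\|\le\Lambda$, this equation also shows that $\|\mathcal T'\|\lesssim\Lambda$. It follows that $\|\mathcal T\|_2^2\lesssim\Lambda^2MZ$, which proves (24) for $n\ge2$. For $n=1$, the three terms contribute $O(Z)$, $O(\Lambda Z)$ and $O(\Lambda)$ to $\ell$. These bounds follow from the definition of $Z$, the Cauchy–Schwarz inequality and the rank bound, respectively.

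Next we treat a slightly damped system, in which $V$ is replaced by $V_\mu=e^{-\mu\lambda}V$ with $\mu=3/\Lambda$. Everything above remains valid. The $g_{ba}$ decrease, by $O(M)$ at most, and on the range of $\Pi'$ the matrix $V_\mu$ is a number $1+O(1/\tau)$.

For this system the condition in (24) always holds. To see this, let $x=T\lambda^{1/2}v$ with $|v|=1$, and let $\xi=|\lambda^{1/2}x|$. From $U^\dagger x=\lambda^{1/2}v+zV_\mu x$ we get

$$\mu\xi^2\le|x|^2-|zV_\mu x|^2\le1+2\xi ,$$

and so $\xi\le3/\mu=\Lambda$.

Loops of length one are much smaller than (24) suggests. Let $u=M^{-1}\mathrm{Tr}_aTA$. Since $G+G^\dagger\ge1$, we have $|1+m_a|\ge\frac12$. We may therefore use (21) with $X=TA$ and $\Phi=u^*|u|^{2p-2}/(1+m_a)$. Apart from $|u|^{2p}$, only terms of the kinds (iii) and (iv) occur, and (24) gives

$$\langle|u|^{2p}\rangle\lesssim\Big\langle\frac{\Lambda^2Z}{M}|u|^{2p-1}+\frac{\Lambda^3Z}{M^2}|u|^{2p-2}\Big\rangle .$$

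By Hölder's inequality,

$$\langle|u|^{2p}\rangle^{1/2p}\lesssim\Lambda^2/M . \tag{25}$$

The other loops of a monomial have total length at most $2d$. A monomial produced by the recursion therefore has an average bounded by a constant times

$$M^{-j}\Lambda^{2d}(\Lambda^2/M)^r\le\Lambda^{2d_0}(\Lambda^6/M)^w=\Lambda^{2d_0}M^{-2w/5}.$$

For large enough $w$ this is below any given power of $M$. So the constants generated by the recursion form an asymptotic expansion to all orders. The weight never decreases, and a constant of weight $w$ is $O(M^{-w})$. This gives the sharp bound

$$\langle\text{monomial of weight }w\rangle=O(M^{-w}). \tag{26}$$

It remains to remove the damping. We call a quantity *negligible* if it is $O(M^{-q})$ for every $q$. Let $\Xi=\sum_z\mathrm{Tr}(\mathcal T^\dagger\mathcal T)^{10}$, and mark the damped system by a subscript $\mu$. Since $\Xi_\mu/M$ is a sum of loops, (26) gives $\langle\Xi_\mu^p\rangle\lesssim M^p$ for all $p$. Outside an event of negligible probability we thus have $\Xi_\mu\le M^{3/2}$, and hence $\|\mathcal T_\mu\|_{20}\le\Lambda^{3/4}$. The two resolvents are related by

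$$\mathcal T=\big[1-z\mathcal T_\mu\lambda^{-1}(V-V_\mu)\big]^{-1}\mathcal T_\mu,\qquad\|\lambda^{-1}(V-V_\mu)\|\le3/\Lambda .$$

Outside the same event, the undamped system therefore has $\Xi\lesssim M^{3/2}$.

Insert in all undamped averages a factor $\Theta=f(\Xi/M^2)$. Here $0\le f\le1$ is smooth, equals one on $[0,\frac12]$, and vanishes on $[1,\infty)$. The integrands are then smooth, and (24) holds on the support of $\Theta$. Identity (21) acquires a term containing $\partial_{ij}\Theta$. By (20) and (24), this term is bounded by powers of $M$ and $Z$. It also vanishes outside an event of negligible probability, so its average is negligible. Consequently the recursion, (25) and (26) hold for the undamped system with $\Theta$ inserted.

In particular, (16) gives $\langle\Theta(\sigma-1)^{2p}\rangle=O(M^{-p})$ for every $p$. The event $\sigma>2$ therefore has negligible probability. The clipped factors in (3) are bounded by one, so (3) differs negligibly from the unclipped average with $\Theta$. This proves the expansion of $K^{(n)}$ to all orders.

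The same proof covers a linewidth $\eta$ with $M^{-q}\le\eta\tau\le1$, for any fixed $q$. We then take $|z|=e^{-\eta}$ and $s=e^{i\omega-2\eta}$, and no clipping is needed. To see this, let $S=G+G^\dagger-1\ge0$. The average of $\sigma^p$ over the spheres is $O((\mathrm{Tr}S/N)^p)$. The matrix $S$ differs from its value at $V=1$ by a matrix of rank $O(M)$ and norm $O(1/\eta)$. Comparing the Poisson kernels of widths $\eta$ and $1/\tau$ then gives $\mathrm{Tr}S/N\lesssim Z/(\eta\tau)$. Hence the event $\Theta\ne1$ contributes negligibly. Such a linewidth may be far below the level spacing.

We now evaluate the first terms, using three consequences of the recursion.

(a) A nonconstant monomial containing only $T$'s, or only $T^\dagger$'s, has negligible average. Its recursion never uses (23) and never produces a constant.

(b) In any monomial, a loop of length $n\ge2$ may be replaced by a number, at the cost of terms of higher weight. The number is found by following steps of kind (i) alone, since for $n\ge2$ the other kinds raise the weight. We denote this replacement by $\doteq$, and extend the notation to multiples of loops. A loop containing only $T$'s is replaced by zero.

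(c) If $u$ has length one and $\ell$ has length at least two, then $\langle u\ell\rangle=O(M^{-2})$. This follows from (a), (b) and (26).

In the formulas below, $T=T(z)$ and $T^\dagger=T(z')^\dagger$, while a numerical subscript now labels the energy. For a loop of length two, only the first term of (23) survives the replacement:

$$\mathrm{Tr}\,BTAT^\dagger\doteq\mathrm{Tr}\,W[B]A=\mathrm{Tr}\,BY[A]. \tag{27}$$

For the loop $\mathrm{Tr}\,T_1A'T_2AT_3^\dagger B$, the product with $k=2$ in (19) has a factor containing only $T$'s, and drops out. Of the terms in (23), only the second survives. By (27),

$$\begin{aligned}
\mathrm{Tr}\,BT_1A'T_2AT_3^\dagger&\doteq z_3^*\,\mathrm{Tr}\,W[B]\,A'\,Y[A]\,V^\dagger,\\
\mathrm{Tr}\,BTAT^\dagger A'T^\dagger&\doteq z\,\mathrm{Tr}\,W[B]\,V\,Y[A]\,A' .
\end{aligned} \tag{28}$$

In the first line $W$ is taken at $s_1=z_1z_3^*$ and $Y$ at $s_2=z_2z_3^*$. The second line follows from the first by complex conjugation. Substituting $\Gamma=zTV$ gives

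$$\begin{aligned}
\mathrm{Tr}\,P_b\Gamma P_a\Gamma^\dagger&\doteq\mathcal H_{ba}(s)N_a,\\
\mathrm{Tr}\,P_c\Gamma_1P_b\Gamma_2P_a\Gamma_3^\dagger&\doteq\mathcal H_{cb}(s_1)\mathcal H_{ba}(s_2)N_a .
\end{aligned} \tag{29}$$

For the two-point function, the factor (17) attached to cells $a$ and $b$ is $1-(\delta_{ab}+\chi\delta_{\bar ab})/N_a+O(N^{-2})$. Using (a), (16) and (29), we obtain

$$K=2\,\mathrm{Re}\Big[\frac2\beta I_1+I_2-\frac2\beta\sum_a\rho_a^2(\mathcal H_{aa}+\chi\mathcal H_{\bar aa})\Big]+O(M^{-3}), \tag{30}$$

where $I_1=\langle\mathrm{Tr}\,\rho\Gamma\rho\Gamma^\dagger\rangle$ and $I_2=\langle\mathrm{Tr}\,\rho\Gamma\;\mathrm{Tr}\,\rho\Gamma^\dagger\rangle$.

Consider $I_1$ first. Since $U$ commutes with $\rho$, rule (a) gives $I_1=\langle\mathrm{Tr}\,T\rho T^\dagger\rho\rangle-\mathrm{Tr}\rho^2$, up to a negligible error. Split the last $\rho$ as $W-sV^\dagger WV+D$, with $W=W[\rho]$. By (23) and (a), the first part contributes $\mathrm{Tr}\,W\rho=\sum_{t\ge0}s^tC(t)$. Its term $t=0$ cancels $\mathrm{Tr}\rho^2$.

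To the second part we apply (21) with $X=T\rho T^\dagger D$ and $\Phi=1$. The terms of kind (ii) are $O(M^{-3})$ by (c). For $\beta=2$ nothing else remains. For $\beta=1$, with $D_c=P_{\bar c}D^R$, the single traces in (19) give

$$\langle\mathrm{Tr}X\rangle=\sum_c\frac1{N_c}\big\langle\mathrm{Tr}\,P_cT\rho\,\tilde G^\dagger D_cT^\dagger-\mathrm{Tr}\,P_cTD_cT^\dagger\rho\,G\big\rangle+O(M^{-3}).$$

Insert $\tilde G^\dagger=1+z'^*T^\dagger V^\dagger$ and $G=1+zTV$. In three of the four resulting traces, the matrix $A$ of (27) or (28) is $D_c$ or $\rho D_c$. These have zero trace in every cell, so $Y[A]=0$. The fourth trace is

$$\frac{z'^*}{N_c}\mathrm{Tr}\,P_cT\rho T^\dagger V^\dagger D_cT^\dagger\doteq\sum_b\mathcal D_{cb}\,\mathrm{Tr}\big(P_b\,sVYV^\dagger P_{\bar c}D^R\big).$$

Time reversal symmetry gives $\rho_{\bar a}=\rho_a$ and $\mathcal D_{ba}=\mathcal D_{\bar a\bar b}$. Hence $W^R=Y$ and $D^R=Q$. Since $\mathrm{Tr}_aQ=0$, we may also replace $sVYV^\dagger$ by $Q$ in the last trace. Thus

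$$I_1=\sum_{t\ge1}s^tC(t)+\chi\sum_{ab}\mathcal D_{\bar ab}\,\mathrm{Tr}\,P_aQP_bQ+O(M^{-3}). \tag{31}$$

For $I_2$ we apply (21) with $X=\Gamma\rho$ and $\Phi=\mathrm{Tr}\,\rho\Gamma^\dagger$. The term of kind (ii) has weight three. Those of kind (iii) are $O(M^{-3})$ by (b), since their new loops contain only $T$'s. Equation (20) gives

$$\partial_{ij}\Phi=-[G^\dagger\rho\Gamma^\dagger+\chi\Gamma^\dagger\rho G^\dagger]_{ji}.$$

Using $1+\chi=2/\beta$, and then (29) and its conjugate, we find, with error $O(M^{-3})$,

$$\begin{aligned}
I_2&=\frac2\beta\sum_a\frac{\rho_a}{N_a}\big\langle\mathrm{Tr}\,P_a\Gamma P_a\Gamma^\dagger\rho\Gamma^\dagger+\rho_a\mathrm{Tr}\,P_a\Gamma P_a\Gamma^\dagger\big\rangle\\
&=\frac2\beta\Big[\sum_{ab}\rho_a\mathcal H_{ab}\rho_b\mathcal H_{ba}+\sum_a\rho_a^2\mathcal H_{aa}\Big].
\end{aligned} \tag{32}$$

When (31) and (32) are inserted in (30), the terms $\rho_a^2\mathcal H_{aa}$ cancel. This proves (8)–(11).

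In the three-point function, rule (a) leaves only terms with two $\Gamma$'s and one $\Gamma^\dagger$, and their conjugates. Terms containing a cycle of length one are $O(M^{-3})$, by (c) and (26). The cycles of length three, evaluated by (29), give (13). For $n=4$, the only terms of weight two are pairs of cycles of length two, and these factorize by (b). For $n\ge5$ all weights are at least three. This completes the proof.

The result for $K^{(4)}$ also shows that the leading term describes a single molecule. Suppose that $K(\omega)$ is measured by averaging over energy alone. The variance of the outcome over the ensemble is

$$\int_0^{2\pi}\frac{d\epsilon}{2\pi}\big[K(\epsilon)^2+K(\epsilon+\omega)K(\epsilon-\omega)\big]+O(M^{-3}).$$

We have $C(t)\le\kappa/N$ and $\sum_tC(t)\le\kappa/M$. By Parseval's identity the variance is therefore $O(M^{-2}\tau^{-1}+M^{-3})$, which is small compared with $M^{-2}$ for an almost closed molecule.

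The meaning of $K_3$ is clearest for ideal channels, when $V$ sends each basis state to a basis state or to zero. Then $Q$ is diagonal, and $\mathrm{Tr}\,P_aQP_bQ=\delta_{ab}v_a$ with

$$v_a=s^2\Big[\sum_bg_{ab}Y_b^2-\frac1{N_a}\Big(\sum_bg_{ab}Y_b\Big)^2\Big]. \tag{33}$$

In this case $K_3$ is determined by the classical dynamics alone. The quantity $v_a$ measures the spread of the classical density among the trajectories that meet in cell $a$. It is multiplied by $\mathcal D_{\bar aa}$, the propagator from that cell to its time reverse. This is the structure of a weak localization correction, known for the conductance of networks of quantum dots [13–15]. Tunnel barriers are included through the general trace in (11).

To check the result, take a single cell with $M$ ideal dissociation channels, and let $\tau\to\infty$ at fixed $x=\omega\tau$. Then $\mathcal D=Y_1=1/[M(1-ix)]$ and $v_1=MY_1^2$, so that

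$$K=\frac4\beta\,\mathrm{Re}\Big[\frac1{M(1-ix)}+\frac1{M^2(1-ix)^2}+\frac{\delta_{\beta1}}{M^2(1-ix)^3}\Big]+O(M^{-3}). \tag{34}$$

The first two terms are the universal formula of Refs. [2,3]. For $\beta=1$, all three agree to this order with Eq. (12) of Ref. [6]. At $x=0$ they sum to $4/M+8/M^2$. This matches the variance $4/(M-2)$ of the exact distribution $P(\sigma)\propto\sigma^{M/2-1}(1+\sigma)^{-M-1}$ of the local density of states in a chaotic cavity [16].

Away from this limit, $K_3$ carries information that $K_1$ and $K_2$ lack. Take $\beta=1$ and $J=1$. Let $\psi$ lie in a cell $0$, which decays through $k$ identical intermediate cells of $N_1/k$ states each. Each intermediate cell is joined to cell $0$ by $g/k$ ideal channels, and to the continuum by another $g/k$. For fixed $k$ and comparable cell sizes, (7) holds with $M$ of order $g$.

By symmetry, the probability of returning to cell $0$ does not depend on $k$. Neither, therefore, do $C(t)$, $C_t(t')$, $K_1$ and $K_2$. The same is true of $\mathcal D_{00}$, of $v_0$, and of the sum $v$ of (33) over the intermediate cells. For an intermediate cell $c$, however,

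$$\mathcal D_{cc}=\frac kh+\Big(\frac{sg}h\Big)^2\mathcal D_{00},\qquad h=N_1(1-s)+2gs .$$

It follows that

$$K(\omega)\big|_k-K(\omega)\big|_{k=1}=4(k-1)\,\mathrm{Re}\,\frac{v}{N_1(1-s)+2gs}+O(g^{-3}). \tag{35}$$

The zero of this denominator corresponds to the Ruelle resonance that governs population differences between the intermediate cells. The initial state does not excite this mode, yet it appears as a pole of $K_3$.

At $\omega=0$, for an almost closed molecule, one has $Y_0=2/g$, $Y_c=1/g$, $v_0=1/g$ and $v=2/g$. The three terms of (8) become

$$K(0)=\frac8g+\frac{16}{g^2}+\frac{4(k+3)}{g^2}+O(g^{-3}). \tag{36}$$

The ratio $K_3/K_2=(k+3)/4$ can thus be arbitrarily large. The example also proves that no formula involving only $C(t)$ and $C_t(t')$ can be correct in general at the order of $K_2$.

To summarize, we have extended the nonuniversal theory of photodissociation statistics beyond the diagonal approximation, with a remainder controlled solely by the overlap of the resonances. The terms (9), (10) and (13) are of the kind predicted in Refs. [3,5]. The nonuniversal interference term (11), the expansion to all orders and the error bounds are new. The proof concerns the maps (1), in which mixing inside a cell takes a single step. It does not cover an individual smooth Hamiltonian, for which a finite Ehrenfest time modifies the interference terms [6,7], and we have not optimized the constants in the error bounds. Within this class, Eq. (36) shows that the fluctuations of a spectrum depend on the number of parallel dissociation pathways, even when the classical return probability does not.
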